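\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\depth}{\mathrm{depth}}

\begin{document}

\title{Online Bottleneck Matching with Resource Augmentation:\\ A Doubly Logarithmic Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{online bottleneck matching}. There are $n$ servers at known sites of a metric space, and requests arrive one at a time. Each request must be matched irrevocably to an unused server, and the objective is the largest distance between a request and its server. The optimal deterministic competitive ratio is linear in $n$. Anthony and Chung showed that three classical algorithms remain linear when they have twice as many servers at every site as the offline optimum, and left open whether this is true of every algorithm.

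We show that it is not. With doubled capacities, we give a deterministic polynomial-time algorithm with competitive ratio $O(\log\log n)$ in every metric space. More generally, multiplying the capacities by any $g>1$ and rounding up gives ratio $O(1+\log\log n/\log g)$. This is $O(\varepsilon^{-1}\log\log n)$ for $g=1+\varepsilon\le 2$, and it is a constant when $g$ is any fixed positive power of $\log n$. The algorithm serves requests along short augmenting paths and holds back half of the extra servers. The requests for which no short path exists are surrounded by so many of these servers that a greedy rule can always place them. We also show that the factor $1/\varepsilon$ is necessary, even for randomized algorithms on the line.
\end{abstract}

\section{Introduction}

We study the \emph{online bottleneck matching problem}. A set of \emph{sites} with finite capacities lies in a metric space, and \emph{requests} appear at points of the space one after another. An online algorithm has to assign each request, on arrival and permanently, to a site that still has room. Its cost is the largest distance between a request and its site. The \emph{competitive ratio} compares this cost to that of the best assignment in hindsight.

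The bottleneck objective is the natural one when a guarantee is owed to every individual, as when patients are sent to hospitals or drivers to garages. It has been studied since the first work on online metric matching \cite{KP93}, and the basic answer is negative. Even with $n$ sites of unit capacity on a line, no deterministic algorithm has a ratio better than linear in $n$.

A standard response to such a lower bound is \emph{resource augmentation}: the online algorithm gets larger capacities than the optimum that it is compared to. For the sum of the distances this works very well. The optimal deterministic ratio without augmentation is $2n-1$ \cite{KP93,KMV94}, but Kalyanasundaram and Pruhs \cite{KP00} showed that their algorithm \textsc{Balance} has a constant ratio once the capacities are doubled.

Anthony and Chung \cite{AC14} examined whether doubling also helps the bottleneck objective. They analyzed \textsc{Greedy}, \textsc{Permutation} and \textsc{Balance} with two servers per site against an optimum with one, and found that all three have linear ratio. They left open whether a linear lower bound holds for every algorithm in this model. In later work \cite{AC16} they turned to a different relaxation, in which the algorithm may reject some requests.

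\subsection{Our results}

We resolve the question of Anthony and Chung. Let $n$ be the total original capacity. With doubled capacities, we give a deterministic algorithm whose competitive ratio is $O(\log\log n)$ in every metric space. The algorithm runs in polynomial time and needs no advance estimate of the optimal cost. To our knowledge, the best ratio previously stated for this model was $O(n)$.

The same algorithm works for every augmentation factor $g>1$, with ratio $O(1+\log\log n/\log g)$. In particular, the ratio remains $O(\log\log n)$ if the capacities grow by one percent, rounded up. For $g=1+\varepsilon$ and $n\ge 1/\varepsilon^2$ we prove a lower bound of $\Omega(1/\varepsilon)$, so the dependence on $\varepsilon$ is the right one. We do not prove that the factor $\log\log n$ is necessary.

An example shows what is needed to get below $\log n$. Put a site of capacity $2^i$ at each point $i=0,\dots,m$ of the line. Release $2^{i+1}$ requests at point $i$ for $i=0,\dots,m-1$, and then one more request at $0$. The optimum moves every batch one step to the right and pays $1$. Suppose that an algorithm with doubled capacities serves a request at distance zero whenever it can. It fills the sites $0,\dots,m-1$, and the last request travels distance $m=\Theta(\log n)$. So a sublogarithmic algorithm must sometimes leave a server unused although a request is standing on it.

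Our algorithm decides in advance which servers to hold back. It arranges the extra servers in pairs of nearby points, reserves one server of each pair, and collects the reserved servers in blocks of size about $\log n$. A request first looks for an augmenting path of length $O(\log\log n)$ to an unreserved server. If there is none, the search has passed through a region that grows exponentially. We show that, as a consequence, any set of $q$ such requests has at least $q$ blocks close to it. This is Hall's condition, and under it the rule ``join the least loaded nearby block'' never puts more than about $\log n$ requests in a block. The logarithmic loss of online load balancing is thus absorbed by the size of the blocks, and it enters the distances only through its own logarithm.

\subsection{Related Work}

Online metric matching was introduced by Kalyanasundaram and Pruhs \cite{KP93} and by Khuller, Mitchell and Vazirani \cite{KMV94}. The former also gave linear upper and lower bounds for the bottleneck objective, and Idury and Sch\"affer \cite{IS92} improved the constant in the lower bound. Most later work concerns the total distance. For that objective, capacity augmentation was studied in \cite{KP00}, and Chung, Pruhs and Uthaisombut \cite{CPU08} gave a randomized polylogarithmic ratio with one extra server per site. Such bounds do not control the longest edge, as the analysis of \textsc{Balance} in \cite{AC14} shows.

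Our tools come from online assignment with reassignments. Gupta, Kumar and Stein \cite{GKS14} and Krishnaswamy, Li and Suriyanarayana \cite{KLS23} use shortest augmenting paths with spare capacity to bound the amortized cost of reassignments. Bernstein et al.\ \cite{BKPPS17} obtain $O(\varepsilon^{-1}\log n)$ reassignments per arrival in the worst case. Two facts that we use are standard in this literature: shortest augmenting paths never get shorter, and spare capacity makes a failing search grow geometrically. These facts alone would give a ratio of $O(\log n)$ for our problem, and the example above shows that they cannot give more. We also use the halving argument of Azar, Naor and Rom \cite{ANR95} for greedy load balancing. We include proofs of all three facts in the form that we need.

The closest result in technique is due to Bender et al.\ \cite{BKKPS21}. They orient the edges of a growing forest with out-degree $3$, using $O(\log\log n)$ flips per insertion with high probability, and they obtain a constant number of flips when the out-degree may be a power of $\log n$. They also protect a last unit of capacity, and they also take $O(\log\log n)$ steps in order to reach polylogarithmically many candidates for it. Their algorithm is randomized, and their analysis relies on the forest to limit how often a vertex is a candidate. In our problem a request may be close to an arbitrary set of sites and the relevant distance scale changes over time. On the other hand, we know the sites in advance and need only a nearby server, not a chain of reassignments leading to it. Neither result implies the other.

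\section{Preliminaries}

An instance consists of a metric space $(X,d)$, a finite set of sites in $X$, an integer capacity $c_s\ge1$ for every site $s$, and a sequence of requests $r_1,\dots,r_T\in X$. We write $n=\sum_s c_s$ and assume $T\le n$ and $n\ge4$. The sites and capacities are known in advance. Requests at the same point are regarded as different objects. The setting of \cite{AC14} is the case $c_s=1$. All logarithms are in base $2$.

Let $\OPT_t$ be the least value $\theta$ such that $r_1,\dots,r_t$ can be assigned to sites within distance $\theta$, with at most $c_s$ requests at each site $s$. The value $\OPT_t$ is nondecreasing in $t$, and it can be computed in polynomial time by bipartite matching.

An online algorithm with \emph{augmentation factor} $g=1+\varepsilon>1$ may assign up to $\lceil g c_s\rceil$ requests to site $s$. It is \emph{$\rho$-competitive} if its largest assignment distance is at most $\rho\cdot\OPT_T$ on every instance. For a randomized algorithm we take the expectation of the largest distance, and the input is fixed in advance.

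We view the capacity as individual \emph{seats}, each located at its site. Site $s$ has $c_s$ \emph{regular} seats and $\lceil\varepsilon c_s\rceil$ \emph{spare} seats. In particular, every site has a spare seat.

We will twice apply the following greedy procedure to a set $Z$ of seats and an integer $m\ge2$. While at least $m$ seats of $Z$ are ungrouped, choose an ungrouped seat $z$ for which the distance to the $(m-1)$-th nearest other ungrouped seat is smallest. Form a group from $z$ and its $m-1$ nearest ungrouped seats, and call that distance the \emph{width} of the group. We refer to the result as the \emph{$m$-grouping} of $Z$. The diameter of a group is at most twice its width, and for $m=2$ the two are equal.

\begin{lemma}\label{lem:group}
Consider the $m$-grouping of $Z$ and any $\theta\ge0$. Every subset of $Z$ of diameter at most $\theta$ contains fewer than $m$ seats that do not belong to a group of width at most $\theta$.
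\end{lemma}

\begin{proof}
Suppose that the subset contains $m$ such seats. Consider the first moment at which the procedure is about to stop or to form a group of width greater than $\theta$. All earlier groups have width at most $\theta$, so the $m$ seats are still ungrouped. Hence the procedure does not stop, and a group of width at most $\theta$ is available to it. This is a contradiction.
\end{proof}

\section{Competitive Guarantees with Augmented Capacities}\label{sec:upper}

Our main result is the following theorem. Its guarantee holds for each request separately, in terms of the optimum at the time when the request arrives.

\begin{theorem}\label{thm:main}
For every $g>1$ there is a deterministic polynomial-time online algorithm with augmentation factor $g$ that, in every metric space, serves each request $r_t$ within distance
\[
O\!\left(1+\frac{\log\log n}{\log g}\right)\cdot\OPT_t .
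\]
In particular, its competitive ratio is
\begin{enumerate}
\item $O(\log\log n)$ when $g=2$,
\item $O(\varepsilon^{-1}\log\log n)$ when $g=1+\varepsilon$ and $0<\varepsilon\le1$,
\item $O(1/\delta)$ when $g=(\log n)^{\delta}$ and $0<\delta\le1$.
\end{enumerate}
\end{theorem}

We first describe the algorithm. The analysis then has four steps.
\begin{enumerate}
\item A request that has no short augmenting path does not acquire one while the scale of the optimum stays the same (Lemma~\ref{lem:monotone}).
\item A set of requests with no short augmenting paths is close to polylogarithmically many reserved seats per request (Lemma~\ref{lem:expand}).
\item A reserved seat is counted in this way at only $O(\log^2 n)$ scales (Lemma~\ref{lem:scales}).
\item Therefore these requests and the blocks of reserved seats satisfy Hall's condition, and no block overflows (Lemmas~\ref{lem:hall} and~\ref{lem:greedy}).
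\end{enumerate}

\subsection{The algorithm}

We may assume that $1/n\le\varepsilon\le n$. If $\varepsilon<1/n$, then replacing $\varepsilon$ by $1/n$ leaves the capacities unchanged and only improves the claimed bound. If $\varepsilon>n$, we use only the seats that are available for $\varepsilon=n$, where the claimed bound is already $O(1)$. Thus there are at most $n^2$ spare seats. We fix the parameters
\[
L=\lceil\log n\rceil,\qquad K=L+1,\qquad J=2L(L+9),\qquad \sigma=K(J+1),
\]
\[
H=\left\lceil\frac4\varepsilon\right\rceil+\left\lceil\frac{\log\sigma}{\log(1+\varepsilon/4)}\right\rceil,\qquad \Gamma=16(H+1).
\]
Since $\log g\le2\varepsilon$, $\log(1+\varepsilon/4)\ge\frac14\log g$ and $\sigma=O(\log^3n)$, we have
\begin{equation}\label{eq:gamma}
\Gamma=O\!\left(1+\frac{\log\log n}{\log g}\right).
\end{equation}

\paragraph{Pairs and blocks.}
Before any request arrives, compute the $2$-grouping of the spare seats, and call its groups \emph{pairs}. In every pair, declare one seat \emph{open} and the other \emph{reserved}. Then compute the $K$-grouping of the reserved seats, and call its groups \emph{blocks}. A seat that is left over by either grouping is never used.

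\paragraph{Scales and phases.}
The \emph{scale} $\lambda_t$ at time $t$ is $0$ if $\OPT_t=0$. Otherwise it is the smallest number $2^j$, $j\in\mathbb Z$, that is at least $\OPT_t$. So $\OPT_t\le\lambda_t\le2\,\OPT_t$. A \emph{phase} is a maximal interval of time during which the scale is constant. In a phase of scale $\lambda$, every request that has arrived is \emph{adjacent} to
\begin{itemize}
\item the regular seats within distance $\lambda$ of it, and
\item the open seats within distance $8\lambda$ of it.
\end{itemize}
No request is adjacent to a reserved seat. Scales only increase, so an adjacency is never lost.

The algorithm maintains a matching $M$ between some of the requests and seats adjacent to them. This matching is only for bookkeeping, and it may change. We say that a request \emph{holds} the seat that it is matched to in $M$. A regular or open seat is \emph{free} if nobody holds it.

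\begin{definition}
An \emph{augmenting path of length $p$} from a request $u_1$ is a sequence $u_1,z_1,\dots,u_p,z_p$ in which every seat $z_i$ is adjacent to the request $u_i$, the seat $z_i$ is held by $u_{i+1}$ for $i<p$, and $z_p$ is free. The \emph{depth} of a request is the least length of an augmenting path from it, or $\infty$ if there is none.
\end{definition}

Depth is defined whether or not the request holds a seat. A shortest augmenting path repeats no request and no seat. We will often use the following immediate consequence of the definition.
\begin{equation}\label{eq:step}
\text{If $\depth(u)\ge\Delta\ge2$, then every seat adjacent to $u$ is held by a request of depth at least $\Delta-1$.}
\end{equation}

\paragraph{Serving a request.}
When $r_t$ arrives, compute $\lambda_t$, update the adjacencies, and apply one of two rules.
\begin{description}
\item[Rule 1.] If $\depth(r_t)\le2H+2$, take a shortest augmenting path $u_1,z_1,\dots,u_p,z_p$ from $u_1=r_t$. Change $M$ so that $u_i$ holds $z_i$ for every $i$. Permanently assign $r_t$ to the seat $z_p$.
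\item[Rule 2.] Otherwise, call $r_t$ an \emph{overflow request} and leave $M$ unchanged. A block is \emph{eligible} for $r_t$ if all its seats are within distance $5\Gamma\lambda_t$ of $r_t$. Choose an eligible block that has received the fewest requests so far, and permanently assign $r_t$ to an unused seat of that block.
\end{description}

Rule 1 adds exactly the seat $z_p$ to the set of held seats. Hence the held seats are always the seats given out by Rule 1, and this rule never gives out a seat twice. What we have to prove is that Rule 2 can always be carried out.

Overflow requests never hold a seat. The matching $M$, the set of overflow requests and their eligible blocks do not depend on the choices made in Rule 2, so we can analyze them first. There are no overflow requests at scale $0$. Indeed, if $\OPT_t=0$, the point $r_t$ has at least as many regular seats as requests, and only requests at that point can hold them. One of these seats is therefore free when $r_t$ arrives.

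\subsection{The analysis}

Fix the input sequence. We begin with the usual monotonicity property of shortest augmenting paths.

\begin{lemma}\label{lem:monotone}
Within a phase, the depth of a request never decreases.
\end{lemma}

\begin{proof}
A new request holds no seat, so its arrival does not affect the other depths. Consider an application of Rule 1. Let $\ell(u)$ be the depth of request $u$ just before it. For a regular or open seat $z$, let $\ell(z)$ be $0$ if $z$ is free at that moment, and otherwise the depth of its holder at that moment. Then $\ell(u)\le1+\ell(z)$ whenever $z$ is adjacent to $u$. On the shortest path that is used, $\ell(z_i)=\ell(u_i)-1$.

After the change, every held seat $z$ and its holder $u$ therefore satisfy $\ell(z)\le\ell(u)$, and every free seat has $\ell(z)=0$. Following any augmenting path of length $p$ from a request $u$ in the new matching gives $\ell(u)\le p$.
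\end{proof}

The next lemma is where the extra capacity is used. Reserving seats could in principle stop the growth of the search, if the search ran only through sites whose spare seats are all reserved. The pairing prevents this at every scale at once.

\begin{lemma}\label{lem:expand}
Consider the state after some request has been processed in a phase of scale $\lambda>0$, and let $\Delta\ge H+2$. Let $Q$ be a nonempty set of requests that have depth at least $\Delta$ and hold no regular seat. Then there are at least $\sigma|Q|$ pairs with the following property: both seats of the pair are within distance $7\lambda$ of some request $u$, where $\depth(u)\ge\Delta-H$ and $u$ is within distance $16H\lambda$ of a request in $Q$.
\end{lemma}

\begin{proof}
Let $R_0=Q$, and let $R_{h+1}$ consist of $Q$ and the holders of all seats adjacent to a request in $R_h$. By (\ref{eq:step}) and induction, for $0\le h\le H$ every request in $R_h$ has depth at least $\Delta-h\ge2$. Thus all seats adjacent to $R_h$ are held. Two requests adjacent to the same seat are at most $16\lambda$ apart, so every request in $R_h$ is within distance $16h\lambda$ of a request in $Q$.

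Let $S_h$ be the set of sites within distance $\lambda$ of a request in $R_h$. The optimum for the requests seen so far is at most $\lambda$, and hence
\begin{equation}\label{eq:capacity}
\sum_{s\in S_h}c_s\ge|R_h|.
\end{equation}

We claim that, for $h\le H$, every site $s\in S_h$ has another site within distance $2\lambda$. Suppose that $s$ does not. Take the least $h$ with $s\in S_h$, and a request $u\in R_h$ within distance $\lambda$ of $s$. A request within distance $\lambda$ of $s$ has no other site within distance $\lambda$. As the optimum is at most $\lambda$, there are at most $c_s$ such requests. They include $u$ and all holders of regular seats of $s$. But $u$ is not one of these holders. This is true by assumption if $u\in Q$. Otherwise $u$ holds a seat adjacent to $R_{h-1}$, and $s\notin S_{h-1}$. So some regular seat of $s$ is free. That seat is adjacent to $u$, which is a contradiction and proves the claim.

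Let $P_h$ be the set of pairs whose two seats are within distance $7\lambda$ of a common request in $R_h$. We next show that
\begin{equation}\label{eq:pairs}
|P_h|\ge\frac\varepsilon4\,|R_h|\qquad\text{for }0\le h\le H.
\end{equation}
Call a spare seat \emph{lonely} if it does not belong to a pair of width at most $4\lambda$. By Lemma~\ref{lem:group}, any two lonely seats are more than $4\lambda$ apart. We map each spare seat $z$ of a site $s\in S_h$ to a pair.
\begin{itemize}
\item If $z$ is not lonely, map it to its own pair.
\item If $z$ is lonely, use the claim to choose a spare seat $z'$ of another site within distance $2\lambda$ of $s$. Then $z'$ is not lonely, and we map $z$ to the pair of $z'$.
\end{itemize}
In both cases the image lies within distance $\lambda+2\lambda+4\lambda$ of a request in $R_h$, so it belongs to $P_h$. A pair is the image of at most two seats of the first kind. It is also the image of at most two seats of the second kind, since each of its seats has at most one lonely seat within distance $2\lambda$. By (\ref{eq:capacity}) the sites of $S_h$ have at least $\varepsilon|R_h|$ spare seats, and (\ref{eq:pairs}) follows.

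Now we count the requests in $R_{h+1}$. This set contains the holders of all regular seats of $S_h$, and by (\ref{eq:capacity}) there are at least $|R_h|$ of them. It also contains $Q$ and the holders of the open seats of $P_h$, none of whom holds a regular seat. Using (\ref{eq:pairs}), we get
\[
|R_{h+1}|\ge|R_h|+\max\left\{|Q|,\ \frac\varepsilon4|R_h|\right\}\qquad\text{for }0\le h<H.
\]
We use the first term of the maximum for $\lceil4/\varepsilon\rceil$ steps and the second term for the remaining steps. By the choice of $H$, this gives $|R_H|\ge(4/\varepsilon)\,\sigma|Q|$. Then $|P_H|\ge\sigma|Q|$ by (\ref{eq:pairs}), and the pairs of $P_H$ have the required property.
\end{proof}

There may be as many as $n$ phases, and they all draw on the same reserved seats. We therefore have to bound the number of phases in which a given pair can be counted.

\begin{definition}
Let $\lambda>0$ be the scale of a phase. A pair is \emph{$\lambda$-deep} if, at the end of that phase, its open seat is within distance $7\lambda$ of a request of depth at least $H+3$.
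\end{definition}

\begin{lemma}\label{lem:scales}
Every pair is $\lambda$-deep for at most $J$ scales $\lambda$.
\end{lemma}

\begin{proof}
Let $y$ be the open seat of the pair, and let $\nu(\theta)$ be the number of open seats within distance $\theta$ of $y$. The function $\nu$ is nondecreasing, does not depend on the requests, and satisfies $1\le\nu(\theta)\le n^2$.

Suppose that the pair is $\lambda$-deep because of a request $u$, and consider the end of that phase. The $\nu(\lambda)$ open seats within distance $\lambda$ of $y$ are within distance $8\lambda$ of $u$, so they are adjacent to $u$. By (\ref{eq:step}), they are held by $\nu(\lambda)$ requests of depth at least $H+2$. These requests hold no regular seat and lie within distance $9\lambda$ of $y$. Applying Lemma~\ref{lem:expand} to them gives at least $\sigma\nu(\lambda)$ pairs within distance $(9+16H+7)\lambda=\Gamma\lambda$ of $y$. Hence
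\begin{equation}\label{eq:growth}
\nu(\Gamma\lambda)\ge\sigma\,\nu(\lambda).
\end{equation}

Suppose that the pair is deep for $j$ scales, and let $\gamma=\lceil\log\Gamma\rceil$. The scales are distinct powers of two. Taking every $\gamma$-th one in increasing order gives $\lceil j/\gamma\rceil$ scales, each at least $\Gamma$ times the previous one. Chaining (\ref{eq:growth}) over them yields $\sigma^{j/\gamma}\le n^2$, and so $j\le2L\gamma/\log\sigma$.

It remains to bound $\gamma$. We have $\varepsilon\ge1/n$, and $\log(1+x)\ge x$ for $x\in[0,1]$. Therefore $H+1\le4n+4n\log\sigma+2\le8n\sigma$, that is, $\Gamma\le128n\sigma$. It follows that $\gamma\le L+\log\sigma+8\le(L+9)\log\sigma$, and $j\le2L(L+9)=J$.
\end{proof}

We can now combine the phases.

\begin{lemma}\label{lem:hall}
For every set $Q$ of overflow requests, at least $|Q|$ blocks are eligible for some request in $Q$.
\end{lemma}

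\begin{proof}
Let $Q_\lambda$ be the set of requests of $Q$ that arrive in the phase of scale $\lambda$. If it is nonempty, then $\lambda>0$. These requests hold no seat, and by Lemma~\ref{lem:monotone} they have depth at least $2H+3$ at the end of the phase. Apply Lemma~\ref{lem:expand} at that moment with $\Delta=2H+3$. It gives at least $\sigma|Q_\lambda|$ pairs that are $\lambda$-deep and whose reserved seats are within distance $\Gamma\lambda$ of a request in $Q_\lambda$.

Discard those of these reserved seats that do not belong to a block of width at most $2\Gamma\lambda$. For each $q\in Q_\lambda$, the reserved seats within distance $\Gamma\lambda$ of $q$ form a set of diameter at most $2\Gamma\lambda$. By Lemma~\ref{lem:group}, fewer than $K$ of them are discarded. So the number of seats that remain is at least
\[
(\sigma-K)|Q_\lambda|=KJ|Q_\lambda|.
\]
Each remaining seat is within distance $\Gamma\lambda$ of some $q\in Q_\lambda$ and lies in a block of diameter at most $4\Gamma\lambda$. That block is eligible for $q$.

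Summing over the scales, we count at least $KJ|Q|$ seats, with multiplicity, in blocks that are eligible for $Q$. By Lemma~\ref{lem:scales}, no seat is counted more than $J$ times. Thus these blocks contain at least $K|Q|$ distinct seats, and each block has exactly $K$ seats.
\end{proof}

The last step is the greedy load balancing argument of \cite{ANR95}.

\begin{lemma}\label{lem:greedy}
Every overflow request finds an eligible block with an unused seat.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hall}, every overflow request has an eligible block. Imagine running Rule 2 without any limit on the number of requests in a block. Let $x_i$ be the number of overflow requests that join a block which already has at least $i$ requests. Let $b_i$ be the number of blocks that end with at least $i$ requests. Then $b_i=x_{i-1}-x_i$ for $i\ge1$.

Each request chooses a least loaded eligible block. So every block that is eligible for a request counted by $x_i$ is counted by $b_i$, and Lemma~\ref{lem:hall} gives $x_i\le b_i$. Hence $x_i\le x_{i-1}/2$ for all $i\ge 1$. As $x_0\le n$ and $K=L+1$, we obtain $x_K<1$. No request joins a block that already has $K$ requests.
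\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}:}
By Lemma~\ref{lem:greedy}, the algorithm gives every request a seat of its own. Suppose that $r_t$ is served by Rule 1. Its path has at most $2(2H+2)-1$ edges, each of length at most $8\lambda_t$. So its seat is within distance $8(4H+3)\lambda_t\le2\Gamma\lambda_t$. If $r_t$ is served by Rule 2, its seat is within distance $5\Gamma\lambda_t$. In both cases the distance is at most $10\Gamma\cdot\OPT_t$, and (\ref{eq:gamma}) gives the stated bound.

There are $O(n^2)$ seats, so the two groupings take polynomial time. Each request needs one bottleneck matching computation, one breadth-first search and one scan of the blocks.\hfill$\square$

\medskip
With somewhat more capacity, the guarantee can be combined with the known one for the total distance.

\begin{corollary}
With augmentation factor $4$, there is a deterministic algorithm that is simultaneously $O(\log\log n)$-competitive for the largest distance and $O(1)$-competitive for the total distance.
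\end{corollary}

\begin{proof}
With augmentation factor $2$, \textsc{Balance} is $O(1)$-competitive for the total distance in every metric space \cite{KP00}. Give half of the seats of each site to \textsc{Balance} and half to the algorithm of Theorem~\ref{thm:main} with $g=2$. Simulate both on the whole input, and send each request to the nearer of the two seats that they propose.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We give two limits on what augmentation can achieve. The first shows that Statement 2 of Theorem~\ref{thm:main} is optimal up to the factor $\log\log n$. The second shows that the ratio stays bounded away from $1$ until the augmentation is logarithmic. It is the load balancing lower bound of \cite{ANR95}, written as a metric.

\begin{theorem}\label{thm:lower}
The following hold for online bottleneck matching with augmentation factor $g=1+\varepsilon$.
\begin{enumerate}
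\item If $\varepsilon\le1/4$ and $n\ge1/\varepsilon^2$, then every randomized algorithm has competitive ratio at least $\frac1{2\varepsilon}-2$, even on the line.
\item If $\lceil g\rceil<\frac12\lfloor\log n\rfloor$, then every deterministic algorithm has competitive ratio at least $3$, even with unit capacities.
\end{enumerate}
\end{theorem}

\paragraph{Proof of Statement 1:}
Let $b=\lfloor1/\varepsilon\rfloor$ and $m=\lfloor(b-2)/2\rfloor\ge\frac1{2\varepsilon}-2$. Place a site of capacity $b$ at each of the points $0,1,\dots,2m$. Each of these sites has exactly one spare seat. Their total capacity is $(2m+1)b\le n$, and we put any remaining capacity at the point $3m$.

First release $b$ requests at each point $i+\frac12$, for $i=0,\dots,2m-1$. Then release $b$ requests at one of the points $0$ and $2m$, chosen uniformly at random. The optimum shifts the earlier requests away from the chosen end, and its cost is $\frac12$.

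An algorithm that uses the site at $3m$ pays at least $m$. If it does not use that site for the earlier requests, then just before the last batch the number of unused seats at $0,\dots,2m$ is
\[
(2m+1)(b+1)-2mb=b+2m+1\le2b-1.
\]
So one of the sets of sites $\{0,\dots,m-1\}$ and $\{m+1,\dots,2m\}$ has fewer than $b$ unused seats. With probability at least $\frac12$, the last batch arrives at the end that belongs to such a set, and one of its requests travels at least $m$. The expected cost is at least $m/2$, so the ratio is at least $m$.\hfill$\square$

\paragraph{Proof of Statement 2:}
Take $n$ sites of capacity $1$. For every nonempty set $U$ of sites, add a point $x_U$ at distance $1$ from the sites in $U$ and at distance $3$ from the other sites. All remaining distances between distinct points are $2$. This is a metric.

Let $k=\lfloor\log n\rfloor$, and let $U_1$ be a set of $2^k$ sites. In round $i=1,\dots,k$, release $|U_i|/2$ requests at $x_{U_i}$. Then let $U_{i+1}$ be the more heavily loaded half of $U_i$. The optimum serves round $i$ with $U_i\setminus U_{i+1}$ and has cost $1$.

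Suppose that the algorithm never pays $3$. Then round $i$ raises the average load of $U_i$ by $\frac12$, and passing to $U_{i+1}$ does not lower the average. The single site in $U_{k+1}$ ends with load at least $k/2>\lceil g\rceil$, which exceeds its capacity.\hfill$\square$

\section{Discussion}

The linear ratios found by Anthony and Chung are a property of the algorithms that they analyzed, and not of the bottleneck objective. With one extra server at each unit-capacity site, the deterministic competitive ratio drops from $\Theta(n)$ to $O(\log\log n)$.

The exact ratio for doubled capacities remains undetermined. Our bounds place it between $3$ and $O(\log\log n)$, and we have no lower bound that grows with $n$ for a fixed augmentation factor. It would be interesting to know whether a constant ratio is possible, as it is for the total distance.

Two other questions arise from the proof. Our bound depends on the total capacity, which enters only through Lemmas~\ref{lem:scales} and~\ref{lem:greedy}. When the capacities are very large, one would like to replace it by the number of sites. One may also ask for the best ratio with doubled capacities under the $\ell_p$ norm of the distances. It is constant for $p=1$ by \cite{KP00}. It is $O(\log\log n)$ for $p\ge\log n$ by Theorem~\ref{thm:main}, because the $\ell_p$ norm is then within a factor $2$ of the maximum. A bound of $O(1+\log p)$ would match both ends.

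\end{document}
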